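\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[top=2cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caze}[2]{\medskip\textbf{Case {#1}:} \textit{#2}}
\newcommand{\step}[2]{\smallskip\textit{Step {#1}: {#2}}}

\begin{document}

\title{A Linear Threshold for the $K_t$ Clique Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K_t$ clique cover number of a graph is the least number of cliques needed to cover all of its complete subgraphs on $t$ vertices. Dau, Milenkovic, and Puleo conjectured that the Tur\'an graph $T(n,t)$ is the unique $n$-vertex graph maximizing this number, and they proved the case $t=3$. The conjecture has since been proved for $t=4$, and for $n\ge n_0(t)$ with a threshold $n_0(t)$ that comes from the graph removal lemma. We prove it, including uniqueness, for every $t$ and every $n\ge D_0t$, where $D_0$ is an absolute constant. We also prove that the conjectured bound holds up to an absolute constant factor for all $n$ and $t$.
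\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. A \emph{clique} is a set of pairwise adjacent vertices, and a \emph{$t$-clique} is a clique of size $t$. We write $k_t(G)$ for the number of $t$-cliques in a graph $G$. Dau, Milenkovic, and Puleo~\cite{DMP} introduced the following common generalization of the vertex and edge clique cover numbers.

\begin{definition}
A \emph{$K_t$ clique cover} of $G$ is a family of cliques of $G$ such that each $t$-clique lies inside some member of the family. The least size of such a family is the \emph{$K_t$ clique cover number} $\theta_{K_t}(G)$, which we shorten to $\theta_t(G)$. We count the empty set as a clique, so $\theta_0(G)=1$, and we put $\theta_t(G)=0$ for $t<0$.
\end{definition}

The \emph{Tur\'an graph} $T(n,t)$ is the complete $t$-partite graph on $n$ vertices with parts as equal as possible. It has no $(t+1)$-clique, so
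\[
\theta_t(T(n,t))=k_t(T(n,t))=\prod_{j=0}^{t-1}\left\lfloor\frac{n+j}{t}\right\rfloor .
\]

\begin{conjecture}[Dau--Milenkovic--Puleo~\cite{DMP}]\label{conj}
If $n\ge t\ge1$ and $G$ has $n$ vertices, then
\begin{equation}\label{eq:conj}
\theta_t(G)\le k_t(T(n,t)),
\end{equation}
with equality if and only if $G\cong T(n,t)$.
\end{conjecture}

The case $t=1$ is trivial, $t=2$ is a theorem of Erd\H{o}s, Goodman, and P\'osa~\cite{EGP}, and $t=3$ is the main theorem of~\cite{DMP}. Chen, He, and Xie~\cite{CHX} settled $t=4$. For each fixed $t$, Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} proved \eqref{eq:conj} up to a factor $1+o(1)$ as $n\to\infty$; they also proved its fractional relaxation. Building on their work, Zhang~\cite{Zhang} recently proved the conjecture for $n\ge n_0(t)$. This is the result closest to ours. Its proof uses the graph removal lemma, and its statement gives no bound on the growth of $n_0(t)$.

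We show that a linear threshold suffices: \emph{there is an absolute constant $D_0$ such that Conjecture~\ref{conj} holds whenever $n\ge D_0t$} (Theorem~\ref{thm:main}). Thus the parts of the Tur\'an graph need only have constant size, however many parts there are. The range $n\le3t$ follows from a classical count of maximal cliques. We do not settle the remaining range $3t<n<D_0t$, but we prove that \emph{\eqref{eq:conj} holds up to an absolute constant factor for all $n$ and $t$} (Theorem~\ref{thm:constant}). Table~\ref{tab} summarizes the situation.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
Range & Result & Proof\\ \hline
$t\le4$ & Conjecture holds & \cite{EGP,DMP,CHX}\\ \hline
$n\ge n_0(t)$ & Conjecture holds & \cite{Zhang}\\ \hline
$n\ge D_0t$ & Conjecture holds & This paper\\ \hline
$n\le3t$ & Conjecture holds & Counting maximal cliques (Remark~\ref{rm:small})\\ \hline
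All $n$ and $t$ & \eqref{eq:conj} holds up to a constant factor & This paper\\ \hline
\end{tabular}
\caption{What is known about Conjecture~\ref{conj}.}\label{tab}
\end{table}

We combine two constructions. The first, in Section~\ref{sec:greedy}, comes from a random greedy clique, and is efficient when the graph is far from a Tur\'an graph. The second, in Section~\ref{sec:hyper}, comes from hyperplanes over a finite field. It needs large independent sets, but its loss does not grow with $t$. In Section~\ref{sec:upper} we prove the upper bounds by applying the two constructions to different parts of the graph, and then discuss the range that remains open.

Throughout, $D$ is a positive integer, which will eventually be $\lfloor n/t\rfloor$, and
\[
\lambda=1+\frac1D,\qquad \mu=D\lambda^{-D}.
\]
Thus $D/e\le\mu\le D/2$ and $1/(D+1)\le\ln\lambda\le1/D$. Our goal is the bound $\theta_t(G)\le\mu^t\lambda^n$. Bounds of this shape are familiar from the work of Eppstein~\cite{Eppstein} and Byskov~\cite{Byskov} on counting maximal independent sets.

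\begin{observation}\label{obs}
Let $d\ge0$ be an integer.
\begin{enumerate}
\item[(a)] $d\le\mu\lambda^d$, with equality if and only if $d\in\{D,D+1\}$.
\item[(b)] If $d\le D$ and $x=d/D$, then $d\le\mu\lambda^de^{-(1-x)^2/2}$.
\item[(c)] $k_t(T(n,t))\le\mu^t\lambda^n$, with equality if and only if $Dt\le n\le(D+1)t$.
\end{enumerate}
\end{observation}

Indeed, $\mu\lambda^d$ is strictly convex in $d$ and equals $d$ at $D$ and $D+1$, which gives (a) and then (c). For (b), note that $d/(\mu\lambda^d)=x\lambda^{D-d}\le xe^{1-x}\le e^{-(1-x)^2/2}$.

For a vertex $v$ of a graph $G$ with vertex set $V$, we write $B(v)=V\setminus N(v)$. Note that $v\in B(v)$, and that $u\in B(v)$ if and only if $v\in B(u)$.

\section{Covers from a Random Greedy Clique}\label{sec:greedy}

Consider the following process on an $n$-vertex graph $G$. Start with $U=V$. While $U$ is nonempty, choose a \emph{pivot} $v\in U$ uniformly at random, and remove its \emph{cell} $C_v=B(v)\cap U$ from $U$. The pivots form a clique $I$, and the cells partition $V$. This is the clustering algorithm of Ailon, Charikar, and Newman~\cite{ACN}, run on the complement of $G$. Let $\pi_j$ be the product of the $j$ largest cell sizes, where $\pi_0=1$, and $\pi_j=0$ if there are fewer than $j$ cells.

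\begin{lemma}\label{lem:frac}
Every $j$-clique $S$ satisfies $\E[\pi_j\one_{S\subseteq I}]\ge1$.
\end{lemma}

\begin{proof}
We prove the stronger inequality $\E[\one_{S\subseteq I}\prod_{v\in S}|C_v|]\ge1$ by induction on $n$. It is trivial for $S=\emptyset$. Otherwise, condition on the first pivot $u$. If $u\in S$, then $S\setminus\{u\}$ survives the first step, so the conditional expectation is at least $|B(u)|$. If $u\notin\bigcup_{v\in S}B(v)$, then $S$ survives, so the conditional expectation is at least $1$. Hence the expectation is at least
\[
\frac1n\Big(\sum_{v\in S}|B(v)|+n-\Big|\bigcup_{v\in S}B(v)\Big|\Big)\ge1.\qedhere
\]
\end{proof}

So $f(K)=\E[\pi_j\one_{I=K}]$ is a fractional $K_j$ clique cover of total weight $\E\pi_j$. Since $\pi_j\le k_j(T(n,j))$, this recovers the fractional bound of~\cite{BHKNW}. As in that paper, we use the nibble method to pass to integer covers. We need Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

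\begin{theorem}[Kahn; see \cite{Kahn,KK}]\label{thm:kahn}
For every integer $k$ and every $\eps>0$ there is $\alpha>0$ with the following property. Suppose that the edges of a hypergraph have size at most $k$ and carry nonnegative weights of total $w$. If the edges containing any given vertex have total weight at least $1$, and the edges containing any two distinct vertices have total weight at most $\alpha$, then the vertices can be covered by at most $(1+\eps)w$ edges.
\end{theorem}

\begin{lemma}\label{lem:round}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item[(a)] For every $j\ge0$ and every real $\ell\ge0$, we have $\theta_j(G)\le\ell\,\E\pi_j+\binom nje^{-\ell}$.
\item[(b)] If $j\ge1$, $\eps>0$, and $n$ is large in terms of $j$ and $\eps$, then $\theta_j(G)\le\E\pi_j+\eps n^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take each clique $K$ independently with probability $1-e^{-\ell f(K)}\le\ell f(K)$. Each $j$-clique is left uncovered with probability at most $e^{-\ell}$, and we add the uncovered ones individually.

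For (b), fix a large integer $m$ and let $n$ be large in terms of $m$. Run the process by ordering $V$ uniformly at random and always taking the first remaining vertex as the pivot. Let $A$ consist of the first $m$ vertices. The same ordering runs the process on $G[A]$, with pivots $I\cap A$ and cells $C_v\cap A$. Let $\pi_j'$ be the corresponding product of cell sizes, and put
\[
f'(K)=\binom nj\binom mj^{-1}\E[\pi_j'\one_{I\cap A=K}].
\]
This is supported on cliques with $j\le|K|\le m$. A given $j$-clique lies in $A$ with probability $\binom mj/\binom nj$, so Lemma~\ref{lem:frac}, applied to $G[A]$, shows that the cliques containing it have total weight at least $1$. Two distinct $j$-cliques span at least $j+1$ vertices, so the cliques containing both have total weight at most $n^jm^j(m/n)^{j+1}=O(1/n)$. Apply Theorem~\ref{thm:kahn} with $k=2^m$ to the hypergraph whose vertices are the $j$-cliques and whose edges are the sets $\binom Kj$. As $n\to\infty$, we get
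\begin{equation}\label{eq:nibble}
\theta_j(G)\le(1+o(1))\Big(\frac n{m-j}\Big)^j\E\pi_j'.
\end{equation}

It remains to compare $\pi_j'$ with $\pi_j$. Condition on the first $a\le m$ vertices, and suppose that the last of them, $v$, is a pivot. Then $C_v$ is determined, and $|C_v\cap A|-1$ is hypergeometric with mean $(m-a)(|C_v|-1)/(n-a)\le m|C_v|/n$. By Hoeffding's inequality~\cite{Hoeffding}, it exceeds its mean by more than $m^{2/3}$ with probability at most $\exp(-2m^{1/3})$. So, except with probability $m\exp(-2m^{1/3})$, every cell satisfies $|C_v\cap A|/m\le|C_v|/n+2m^{-1/3}$. Both ratios lie in $[0,1]$, and hence
\[
\frac{\E\pi_j'}{m^j}\le\frac{\E\pi_j}{n^j}+2jm^{-1/3}+m\exp(-2m^{1/3}).
\]
Since $\pi_j\le n^j$, this and \eqref{eq:nibble} give (b) when $m$ is large enough.
\end{proof}

We next show that the process does better when $G$ is far from a complete multipartite graph with parts of size $D$.

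\begin{definition}
Suppose that $|B(v)|\le D$ for all $v\in V$. For $v\in U\subseteq V$, put
\[
\sigma_U(v)=\frac1{D^2}\sum_{w\in B(v)\cap U}|B(w)\cap B(v)\cap U|,\qquad
\delta_U(v)=1-\sigma_U(v),\qquad
\Delta(U)=\frac1D\sum_{u\in U}\delta_U(u)^2 .
\]
We call $\delta_U(v)$ the \emph{defect} of $v$ in $U$.
\end{definition}

The defect is zero exactly when $B(v)\cap U$ is an independent set of size $D$. It can only grow when $U$ shrinks, and $1-|B(v)\cap U|/D\le\delta_U(v)\le1$. Let $g(x)=x(1-x)^2$, and define the random variable $\Gamma=\sum_{v\in I}g(|C_v|/D)$.

\begin{lemma}\label{lem:stab}
If $|B(v)|\le D$ for all $v$, then $\E e^{-c\Gamma}\le e^{-c\Delta(V)/400}$ for all $c\in[0,1]$.
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume that $c=1$. Put $\kappa_v=\delta_V(v)/20$ and
\[
\Phi(U)=\frac1D\sum_{v\in U}\bigg(\kappa_v\Big(1-\frac{|B(v)\cap U|}D\Big)+\kappa_v^2\bigg).
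\]
Since $\Phi(V)\ge\Delta(V)/400$, it suffices to prove that $\E e^{-\Gamma}\le e^{-\Phi(U)}$ for the process on $G[U]$. We use induction on $|U|$; the case $U=\emptyset$ is trivial.

Write $B_v=B(v)\cap U$ and $x_v=|B_v|/D$. All vertices below range over $U$. We have $\Phi(U)-\Phi(U\setminus B_v)=P_v-Q_v$, where
\[
P_v=\frac1D\sum_{u\in B_v}\big(\kappa_u(1-x_u)+\kappa_u^2\big),\qquad
Q_v=\frac1{D^2}\sum_{u\notin B_v}\kappa_u|B_u\cap B_v|.
\]
Put $J_v=P_v-Q_v-g(x_v)$. Conditioning on the first pivot and using the induction hypothesis gives $\E e^{-\Gamma}\le e^{-\Phi(U)}|U|^{-1}\sum_ve^{J_v}$. The numbers $P_v$, $Q_v$, $g(x_v)$ are nonnegative and at most $1/10$, $1/20$, $4/27$, respectively. Thus $|J_v|\le1$ and $e^{J_v}\le1+J_v+J_v^2$, so it suffices to show that $\sum_v(J_v+J_v^2)\le0$.

Let $a=\sum_vg(x_v)$ and $b=\sum_vx_v\kappa_v^2$. The inequality $\kappa(1-x)\le\kappa^2+(1-x)^2/4$ gives
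\[
\sum_vP_v=\sum_ux_u\big(\kappa_u(1-x_u)+\kappa_u^2\big)\le2b+\frac a4 .
\]
Since $\sum_{v\notin B_u}|B_u\cap B_v|=\sum_{w\in B_u}|B_w\setminus B_u|$, we also have
\[
\sum_vQ_v=\sum_u\kappa_u\big(x_u-\sigma_U(u)\big)-\frac1D\sum_u\sum_{w\in B_u}\kappa_u(1-x_w).
\]
The subtracted term is at most $b+a/4$, by the same inequality. From $\sigma_U(u)\le x_u^2$ and $\sigma_U(u)\le1-20\kappa_u$ we get $\sigma_U(u)\le x_u\sqrt{1-20\kappa_u}\le x_u(1-10\kappa_u)$. Hence $\sum_vQ_v\ge9b-a/4$, and
\[
\sum_vJ_v\le-7b-\frac a2 .
\]

For the squares, $P_v\le\frac2D\sum_{u\in B_v}\kappa_u$, so the Cauchy--Schwarz inequality gives $\sum_vP_v^2\le4b$. The symmetric weights $\omega_{uv}=|B_u\cap B_v|/D^2$ satisfy $\sum_u\omega_{uv}\le x_v\le1$, so $Q_v^2\le\sum_u\omega_{uv}\kappa_u^2$ and $\sum_vQ_v^2\le b$. Therefore
\[
\sum_vJ_v^2\le\sum_v\big(P_v^2+2Q_v^2+2g(x_v)^2\big)\le6b+\frac{8a}{27}.
\]
Adding the last two displayed bounds completes the proof.
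\end{proof}

In Section~\ref{sec:upper} we will have to cover cliques of many sizes at once. The next lemma does so. What matters is that its loss is quadratic in $c$, while its gain is linear in $c$.

\begin{lemma}\label{lem:tail}
Let $0<c\le1/20$, $0<\eta\le c/4$, and $\beta=c/800$. Let $D$ be large in terms of $c$ and $\eta$, and let $(1-2\eta)D\le q\le D$. Suppose that $G$ is an $n$-vertex graph with $|B(v)|\le D$ and $\delta_V(v)\ge\eta/40$ for all $v$. Then, for every integer $k$,
\[
\sum_{i\ge0}q^{-i}\theta_{k+i}(G)\le(1+9c^2)\,\mu^k\lambda^ne^{-\beta\Delta(V)}.
\]
\end{lemma}

\begin{proof}
For $k<0$, the left side is $q^k$ times its value at $k=0$, and $q^k\le\mu^k$. So assume that $k\ge0$. We first show that every outcome of the process satisfies
\begin{equation}\label{eq:pointwise}
\sum_{i\ge0}q^{-i}\pi_{k+i}\le(1+8c^2)\,\mu^k\lambda^ne^{-c\Gamma}.
\end{equation}
We may assume that there are at least $k$ cells. Let $yq$ be the total size of the cells other than the $k$ largest. By the AM--GM inequality, $q^{-i}\pi_{k+i}\le\pi_k(y/i)^i$ for $i\ge1$. We have $1/4\le(1-2c)^2/2-1/8$, and $i^{-i}\le2^{1-i}/i!\le(1-2c)^i/i!$ for $i\ge3$. Hence
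\[
1+\sum_{i\ge1}(y/i)^i\le e^{(1-2c)y}+2cy-\frac{y^2}8\le(1+8c^2)e^{(1-2c)y}.
\]
Now $\pi_ke^{(1-2c)y}$ is a product over the cells. A cell of size $d$ among the $k$ largest contributes $d\le\mu\lambda^de^{-cg(d/D)}$, by Observation~\ref{obs}(b). Any other cell of size $d$ contributes
\[
e^{(1-2c)d/q}\le\exp\Big(\frac d{D+1}-\frac{cd}D\Big)\le\lambda^de^{-cg(d/D)},
\]
since $q\ge(1-c/2)D$ and $D$ is large. This proves \eqref{eq:pointwise}. By Lemma~\ref{lem:stab},
\begin{equation}\label{eq:mean}
\sum_{i\ge0}q^{-i}\E\pi_{k+i}\le(1+8c^2)\mu^kZ,\qquad\text{where }Z=\lambda^ne^{-2\beta\Delta(V)}.
\end{equation}
Put $r=n/D$. Then $\eta^2r/1600\le\Delta(V)\le r$, and so $Z\ge1$. Note also that $q^{-i}\le\mu^{-i}$ and $\binom nj\mu^{-j}\le(er)^j/j!$. Choose $r_0=r_0(c,\eta)$ so that $6r+1\le\exp(\beta\eta^2r/1600)$ for all $r\ge r_0$.

\caze{1}{$r\ge r_0$.} Lemma~\ref{lem:round}(a) with $\ell=3r$, together with \eqref{eq:mean}, gives
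\[
\sum_{i\ge0}q^{-i}\theta_{k+i}(G)\le6r\mu^kZ+\mu^ke^{er-3r}\le(6r+1)\mu^kZ\le\mu^k\lambda^ne^{-\beta\Delta(V)}.
\]

\caze{2}{$r<r_0$.} By \eqref{eq:mean} and $Z\ge1$, it suffices to show that
\[
\sum_{j\ge0}\mu^{-j}\max\{0,\theta_j(G)-\E\pi_j\}\le c^2 .
\]
The term $j=0$ vanishes. The $j$th term is at most $(er_0)^j/j!$, so there is $J=J(c,\eta)$ such that the terms with $j>J$ sum to at most $c^2/2$. For $1\le j\le J$ and any $\eps>0$, Lemma~\ref{lem:round}(b) bounds the $j$th term by $\max\{\eps(er_0)^j,(n_1/\mu)^j\}$, where $n_1=n_1(j,\eps)$ is the threshold in that lemma. Taking $\eps$ small and then $D$ large makes each of these terms at most $c^2/(2J)$.
\end{proof}

\section{Covers from Hyperplanes}\label{sec:hyper}

Any $s$ vectors in $\F_q^{s+1}$ lie in a common hyperplane. This is the basis of the covering designs that Gordon, Kuperberg, and Patashnik~\cite{GKP} obtain from finite geometries. Our use of it is also inspired by Ellis, Ivan, and Leader~\cite{EIL}, who use linear dependence to find sparse sets meeting all subcubes of a given dimension in a hypercube. We will map each large independent set onto a projective line, so that no hyperplane can miss it.

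Let $q$ be a prime power and $s\ge0$. Suppose that $V$ is partitioned into independent sets $X_1,\dots,X_N$, each of size at least $q+1$, and a further set $L$. We allow $N=0$. Let $P=\{(1,a):a\in\F_q\}\cup\{(0,1)\}$. Define a random labelling $\varphi\colon V\to\F_q^{s+1}$ by making the following choices uniformly and independently. For each $i$, choose a surjection $\psi_i\colon X_i\to P$ and a linear map $M_i\colon\F_q^2\to\F_q^{s+1}$, and let $\varphi=M_i\circ\psi_i$ on $X_i$. For each $v\in L$, choose a vector $\varphi(v)$. For a linear hyperplane $H$, put $V_H=\varphi^{-1}(H)$. Then:
\begin{enumerate}
\item[(H1)] Every set of $s$ vertices lies in some $V_H$.
\item[(H2)] Every $V_H$ meets every $X_i$, because $M_i^{-1}(H)$ is a nonzero subspace of $\F_q^2$ and so meets $P$.
\item[(H3)] A set $K$ with at most one vertex in each $X_i$ lies in a given $V_H$ with probability $q^{-|K|}$. The number of hyperplanes is less than $q^{s+1}/(q-1)$.
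\end{enumerate}
A \emph{transversal} consists of one vertex from each $X_i$, and a \emph{partial transversal} is a subset of a transversal.

\begin{lemma}\label{lem:trans}
For $0\le i\le N$ there is a random family $\mathcal T_i$ of transversals such that every partial transversal of size $N-i$ lies in a member of $\mathcal T_i$, and each transversal belongs to $\mathcal T_i$ with probability at most $q^{1-i}/(q-1)$.
\end{lemma}

\begin{proof}
Take $s=N-i$, let $\mathcal T_i$ consist of the transversals lying in some $V_H$, and apply (H1) and (H3).
\end{proof}

When $L$ is small, the labelling alone gives the sharp bound. The proof ends with Zykov symmetrization~\cite{Zykov}, which was applied to fractional clique covers in~\cite{BHKNW,Zhang}. Here we apply it to a bound on the expected size of an integer cover.

\begin{lemma}\label{lem:exact}
In the setting above, suppose that $\mu+1<q\le1.2\mu$ and $|L|\le D/10$. Then $\theta_t(G)\le\mu^t\lambda^n$ for all $t\ge1$, and the inequality is strict if $G$ has a $(t+1)$-clique.
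\end{lemma}

\begin{proof}
Take $s=t$. For each $t$-clique $S$, choose a hyperplane $H(S)\supseteq\varphi(S)$ by a fixed rule that looks only at the labels of $S$, and extend $S$ to a maximal clique of $G[V_{H(S)}]$. The resulting cliques form a $K_t$ clique cover $\mathcal C$.

For a clique $K$, let $W(K)$ be the set of vertices adjacent to all of $K$. Let $p(K)$ be the probability that $V_H\cap W(K)=\emptyset$ for a fixed $H$; by symmetry, it does not depend on $H$. No $X_i$ meets both $K$ and $W(K)$, so the labels on $K$ are independent of those on $W(K)$.

If $|K|=t$ and $K\in\mathcal C$, then $V_{H(K)}$ misses $W(K)$, an event of probability $p(K)$. If $|K|>t$ and $K\in\mathcal C$, then some $V_H$ contains $K$ and misses $W(K)$. By (H3), this has probability at most $q^{t+1-|K|}p(K)/(q-1)\le(q-1)^{t-|K|}p(K)$. Summing over cliques, we get
\begin{equation}\label{eq:expected}
\theta_t(G)\le\sum_{|K|\ge t}(q-1)^{t-|K|}p(K)\le\mu^t\sum_K\mu^{-|K|}p(K).
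\end{equation}
A maximal clique $K$ of $G$ has $p(K)=1$, so the second inequality is strict if $G$ has a $(t+1)$-clique. It remains to show that the last sum is at most $\lambda^n$.

The set $V_H\cap X_i$ is nonempty by (H2), and its distribution is invariant under permutations of $X_i$. A uniformly chosen member of it is therefore uniform on $X_i$. Hence
\begin{equation}\label{eq:p}
p(K)\le\Big(1-\frac1q\Big)^{|W(K)\cap L|}\prod_{i=1}^N\Big(1-\frac{|W(K)\cap X_i|}{|X_i|}\Big).
\end{equation}
Call a graph $F$ \emph{weighted} if each vertex $v$ has a positive integer mass $m(v)$ and is declared \emph{heavy} or \emph{light}, where each heavy vertex has mass at least $q$ and the light vertices have total mass at most $D/10$. Put $\rho(v)=0$ if $v$ is heavy and $\rho(v)=(1-1/q)^{m(v)}$ if $v$ is light. With cliques and common neighborhoods taken in $F$, define
\[
Z(F)=\sum_K\ \prod_{v\in K}\frac{m(v)}\mu\prod_{u\in W(K)}\rho(u).
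\]
Let $T$ be a uniformly random transversal. In $G[T\cup L]$, make the vertex from $X_i$ heavy with mass $|X_i|$, and make each vertex of $L$ light with mass $1$. A clique $K$ of $G$ contributes to $Z(G[T\cup L])$ exactly when $K\subseteq T\cup L$ and $T\cap W(K)=\emptyset$. Its expected contribution is $\mu^{-|K|}$ times the right side of \eqref{eq:p}. It therefore suffices to prove that $Z(F)\le\lambda^n$ for every weighted graph $F$ of total mass $n$. We use induction on the number of vertices.

\caze{1}{$F$ is complete.} Then $Z(F)=\prod_v(m(v)/\mu+\rho(v))$. A heavy vertex of mass $m$ contributes $m/\mu\le\lambda^m$. A light vertex of mass $m\le D/10$ contributes at most
\[
1+m\Big(\frac1\mu-\frac1q\Big)+\frac{m^2}{2q^2}\le1+\frac mD\Big(\frac e6+\frac{e^2}{20}\Big)\le1+\frac mD\le\lambda^m .
\]

\caze{2}{$F$ has distinct nonadjacent vertices $u$ and $v$.} Replace them by a single vertex of mass $m(u)+m(v)$, which is heavy if either of them is heavy and light otherwise. Its value of $\rho$ is $\rho(u)\rho(v)$. Let $F_u$ and $F_v$ be the weighted graphs in which the new vertex has the neighbors of $u$ and of $v$, respectively. Put $\alpha=m(u)/(m(u)+m(v))$. It suffices to show that
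\[
Z(F)\le\alpha Z(F_u)+(1-\alpha)Z(F_v).
\]
The cliques containing $u$ or $v$ contribute to the left side exactly what the cliques containing the new vertex contribute to the right side. Let $K$ be any other clique of $F$. If $W(K)$ contains both or neither of $u$ and $v$, then $K$ contributes equally to the two sides. If it contains only $u$, say, then we need
\[
\rho(u)\le\alpha\rho(u)\rho(v)+1-\alpha .
\]
This is trivial if $u$ is heavy. If both vertices are light, then $\rho(u)=(\rho(u)\rho(v))^\alpha$, and it is the weighted AM--GM inequality. If $u$ is light and $v$ is heavy, then $m(v)\ge q$, so $\rho(u)\le(1+m(u)/q)^{-1}\le1-\alpha$.
\end{proof}

\section{An Upper Bound on $\theta_{K_t}(G)$}\label{sec:upper}

We now prove the bound $\theta_t(G)\le\mu^t\lambda^n$. We keep $D$ fixed and prove it for all $n$ and $t$, even when $n/t$ is far from $D$. This is what makes induction possible. For the equality case we use the following classical result.

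\begin{theorem}[Zykov~\cite{Zykov}]\label{thm:zykov}
If $G$ has $n\ge t$ vertices and no $(t+1)$-clique, then $k_t(G)\le k_t(T(n,t))$, with equality only if $G\cong T(n,t)$.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ such that, for all $D\ge D_0$ and all $n,t\ge0$, every $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:main}
\theta_t(G)\le\mu^t\lambda^n=D^t\Big(1+\frac1D\Big)^{n-Dt}.
\end{equation}
Equality holds only if $G$ is complete $t$-partite with every part of size $D$ or $D+1$. In particular, Conjecture~\ref{conj} holds whenever $n\ge D_0t$.
\end{theorem}

\begin{proof}
The last sentence follows from the others by taking $D=\lfloor n/t\rfloor$ and using Observation~\ref{obs}(c). Fix a large $D$. Every largeness requirement below is independent of $G$, $n$, and $t$. We use induction on $n$. The claim is trivial if $n=0$ or $t=0$, where a complete $0$-partite graph has no vertices. So assume that $n,t\ge1$.

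\caze{1}{$|B(v)|\ge D+1$ for some $v$.} We use the induction step of~\cite{DMP}. Covering the $t$-cliques through $v$ separately from the others gives
\begin{equation}\label{eq:delete}
\theta_t(G)\le\theta_t(G-v)+\theta_{t-1}(G[N(v)])\le\mu^t\lambda^{n-1}+\mu^{t-1}\lambda^{n-D-1}=\mu^t\lambda^n .
\end{equation}
Suppose that equality holds. Then $|B(v)|=D+1$, the graph $G-v$ is complete $t$-partite with parts of size $D$ or $D+1$, and $G[N(v)]$ is complete $(t-1)$-partite. Thus $N(v)$ misses some part $X$ of $G-v$. This forces $|X|=D$ and $B(v)=X\cup\{v\}$, so $G$ has the required form.

From now on we assume that $|B(v)|\le D$ for all $v$.

\caze{2}{Some adjacent vertices $u,v$ satisfy $|B(u)\cap B(v)|\ge0.95D$.} Obtain $G'$ from $G-v$ by deleting all edges between $u$ and $B(v)$. Take a smallest $K_t$ clique cover of $G'$, and add $v$ to each member containing $u$. The resulting sets are cliques of $G$.

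Call an edge \emph{exceptional} if it has the form $uw$ with $w\in B(v)\setminus B(u)$, or $vw$ with $w\in B(u)\setminus B(v)$. There are at most $D/10$ exceptional edges, and $uv$ is one of them. A $t$-clique with no exceptional edge becomes a $t$-clique of $G'$ when $v$, if present, is replaced by $u$, so it is already covered. The $t$-cliques through a given edge can be covered by at most $\mu^{t-2}\lambda^n$ cliques, by the induction hypothesis for the common neighborhood of its ends. Hence
\[
\theta_t(G)\le\mu^t\lambda^{n-1}+\frac D{10}\mu^{t-2}\lambda^n\le\mu^t\lambda^n\Big(\frac D{D+1}+\frac{e^2}{10D}\Big)<\mu^t\lambda^n .
\]

We may therefore also assume that
\begin{equation}\label{eq:twins}
|B(u)\cap B(v)|\ge0.95D\quad\Longrightarrow\quad uv\notin E(G).
\end{equation}
A \emph{block} is a maximal independent set of size at least $0.98D$. Every block has at most $D$ vertices. If two blocks share a vertex $v$, then both lie in $B(v)$, so they share at least $0.96D$ vertices. By \eqref{eq:twins} their union is then independent, so they are equal. Thus distinct blocks are disjoint. Similarly, \eqref{eq:twins} and maximality give
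\begin{equation}\label{eq:outside}
|B(w)\cap X|<0.95D\qquad\text{for every block $X$ and every $w\notin X$.}
\end{equation}

Let $L$ be the set of vertices in no block. For a block $X$, put $\eps_X=1-|X|/D$. Put $\eps(v)=\eps_X$ for $v\in X$, and $\eps(v)=0.02$ for $v\in L$. We claim that
\begin{equation}\label{eq:defect}
\delta_V(v)\ge\eps(v)/40\qquad\text{for all }v\in V.
\end{equation}
Indeed, let $S=\{u\in B(v):|B(u)\cap B(v)|\ge0.975D\}$. By \eqref{eq:twins}, the set $S\cup\{v\}$ is independent, so $|S|\le(1-\eps(v))D$. Also $D^2\sigma_V(v)\le|S|D+0.975(D-|S|)D$, which gives \eqref{eq:defect}.

\caze{3}{$|L|\le D/10$.} By the prime number theorem, there is a prime $q$ with $\mu+1<q\le1.2\mu$. Every block has at least $q+1$ vertices, so Lemma~\ref{lem:exact} gives \eqref{eq:main}. If equality holds, then $G$ has no $(t+1)$-clique, so $k_t(G)=\theta_t(G)=\mu^t\lambda^n$. By Theorem~\ref{thm:zykov} and Observation~\ref{obs}(c), $G$ has the required form.

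\caze{4}{$|L|>D/10$.} We show that \eqref{eq:main} holds strictly. Define absolute constants
\[
c=10^{-15},\qquad\beta=c/800,\qquad A=56000/\beta,\qquad M=\lceil10^6A/\beta\rceil .
\]
Let $\mathcal E=\sum_X\eps_X^2$, summed over all blocks. The $M$ intervals $(\eta,A\eta]$ with $\eta\in\{A^{-2},\dots,A^{-M-1}\}$ are disjoint, so we can choose such an $\eta$ with
\begin{equation}\label{eq:gap}
\sum_{X\colon\eta<\eps_X\le A\eta}\eps_X^2\le\frac{\mathcal E}M .
\end{equation}
Although $\eta$ depends on $G$, it belongs to a fixed finite set. So we may assume that $D$ is large enough for Lemma~\ref{lem:tail}, and that there is a prime $q$ with $(1-2\eta)D\le q\le(1-\eta)D-1$. Since $\mu/D\to1/e$, we may also assume that $q\ge2\mu$.

Let $X_1,\dots,X_N$ be the blocks with $\eps_X\le\eta$. Each has at least $q+1$ vertices. Let $R$ be the set of all other vertices, and write $\delta_w=\delta_R(w)$ and $\Delta=\Delta(R)$. By \eqref{eq:defect}, and since $L\subseteq R$,
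\begin{equation}\label{eq:R}
\delta_w\ge\frac{\eps(w)}{40}>\frac\eta{40}\quad\text{for }w\in R,\qquad\qquad\Delta\ge\frac1{10\cdot2000^2}.
\end{equation}

\step{1}{reducing to a single transversal.} Let $T$ be a partial transversal of $X_1,\dots,X_N$, let $U\subseteq R$, and let $k$ be an integer. For $i\ge0$, let $\tau_i(T,U,k)$ be the least number of cliques of $G$ that cover all cliques $S\subseteq T\cup U$ with $|T\setminus S|=i$ and $|S\cap U|=k+i$. Put
\[
\Psi(T,U,k)=\sum_{i\ge0}q^{-i}\tau_i(T,U,k).
\]
Take the families $\mathcal T_i$ from Lemma~\ref{lem:trans}. A $t$-clique $S$ that misses exactly $i$ of $X_1,\dots,X_N$ lies in $T\cup R$ for some $T\in\mathcal T_i$, and then $|T\setminus S|=i$ and $|S\cap R|=t-N+i$. Thus $\theta_t(G)\le\sum_i\sum_{T\in\mathcal T_i}\tau_i(T,R,t-N)$. Taking expectations gives
\begin{equation}\label{eq:step1}
\theta_t(G)\le\frac q{q-1}\Big(\prod_{i=1}^N|X_i|\Big)\,\E\,\Psi(T,R,t-N),
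\end{equation}
where $T$ is now a uniformly random transversal.

\step{2}{bounding $\Psi$.} Fix a transversal $T$. Let $R_1$ be the set of vertices of $R$ with a non-neighbor in $T$, and let $R_0=R\setminus R_1$. Put $h(w)=\lambda e^{-\beta\delta_w^2/D}$ for $w\in R_0$, and $h(w)=1+1/q$ for $w\in R_1$. We claim that
\begin{equation}\label{eq:psi}
\Psi(T',U,k)\le(1+9c^2)\mu^k\prod_{w\in U}h(w)
\end{equation}
for all $T'\subseteq T$, $U\subseteq R$, and $k\in\mathbb Z$. We use induction on $|T'|+|U|$.

If $T'$ has distinct nonadjacent vertices $b$ and $b'$, then every clique omits one of them, so
\[
\Psi(T',U,k)\le q^{-1}\Psi(T'-b,U,k+1)+q^{-1}\Psi(T'-b',U,k+1).
\]
Then \eqref{eq:psi} follows from $2\mu\le q$.

Next suppose that $b\in T'$ and $w\in U$ are nonadjacent. If $S$ is one of the cliques in the definition of $\tau_i(T',U,k)$ and $w\in S$, then $b\notin S$. So $i\ge1$, and $S-w$ is one of the cliques in the definition of $\tau_{i-1}(T'-b,U-w,k)$. If a clique $K$ covers $S-w$, then the clique $(K\cap N(w))\cup\{w\}$ covers $S$. Hence
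\[
\Psi(T',U,k)\le\Psi(T',U-w,k)+q^{-1}\Psi(T'-b,U-w,k),
\]
and \eqref{eq:psi} follows from $h(w)=1+1/q$.

Otherwise $T'$ is a clique that is completely joined to $U$, so $\tau_i(T',U,k)\le\theta_{k+i}(G[U])$. For all $w\in U$ we have $\delta_U(w)\ge\delta_w>\eta/40$ and $h(w)\ge\lambda e^{-\beta\delta_w^2/D}$. So Lemma~\ref{lem:tail}, applied to $G[U]$, gives \eqref{eq:psi}. This proves the claim.

Put $Y=D^{-1}\sum_{w\in R_0}\delta_w^2$. Since $1+1/q\le\lambda e^{3\eta/D}$, we obtain
\begin{equation}\label{eq:step2}
\Psi(T,R,t-N)\le(1+9c^2)\mu^{t-N}\lambda^{|R|}\exp\big(3\eta|R_1|/D-\beta Y\big).
\end{equation}

\step{3}{averaging over $T$.} Write $T=\{b_1,\dots,b_N\}$, where the $b_i\in X_i$ are independent and uniform. For $w\in R$, let $f_{w,i}=|B(w)\cap X_i|/|X_i|$ be the probability that $w\in B(b_i)$. By \eqref{eq:outside} and $|B(w)|\le D$,
\begin{equation}\label{eq:f}
f_{w,i}\le0.97,\qquad\sum_if_{w,i}\le\frac{D-|B(w)\cap R|}{0.98D}\le\frac{\delta_w}{0.98}.
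\end{equation}
We have $|R_1|\le\sum_i|B(b_i)\cap R|$, a sum of independent terms that are each at most $D$. Since $e^x\le1+2x$ on $[0,1]$,
\begin{equation}\label{eq:loss}
\E e^{6\eta|R_1|/D}\le\prod_i\Big(1+\frac{12\eta}D\sum_{w\in R}f_{w,i}\Big)\le\exp\Big(\frac{14\eta}D\sum_{w\in R}\delta_w\Big).
\end{equation}

By concavity of the logarithm, $1-f\ge0.03^{f/0.97}$ for $0\le f\le0.97$. So \eqref{eq:f} shows that each $w\in R$ lies in $R_0$ with probability at least $0.03^{1/(0.97\cdot0.98)}>1/50$. Thus $\E Y\ge\Delta/50$.

Let $Y_i=\E[Y\mid b_1,\dots,b_i]$. Given $b_1,\dots,b_{i-1}$, the variable $Y_i$ is a constant minus a variable $\xi_i$ with
\[
0\le\xi_i\le\frac1D\sum_{w\in B(b_i)\cap R}\delta_w^2\le1.
\]
Hence $Y_{i-1}-Y_i$ has absolute value at most $1$, conditional mean zero, and conditional variance at most $v_i=D^{-1}\sum_{w\in R}\delta_w^2f_{w,i}$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the conditional expectation of $e^{2\beta(Y_{i-1}-Y_i)}$ is at most $e^{4\beta^2v_i}$. By \eqref{eq:f}, $\sum_iv_i\le\Delta/0.98$, and therefore
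\begin{equation}\label{eq:gain}
\E e^{-2\beta Y}\le\exp\big(-\beta\Delta/25+5\beta^2\Delta\big)\le e^{-\beta\Delta/50}.
\end{equation}

We apply the Cauchy--Schwarz inequality with \eqref{eq:loss} and \eqref{eq:gain} to bound the expectation of \eqref{eq:step2}, and we bound each $|X_i|$ by Observation~\ref{obs}(b). Then \eqref{eq:step1} becomes $\theta_t(G)\le\mu^t\lambda^ne^{\Lambda}$, where
\[
\Lambda=\frac1{q-1}+9c^2+\frac{7\eta}D\sum_{w\in R}\delta_w-\frac{\beta\Delta}{100}-\frac12\sum_{i=1}^N\eps_{X_i}^2 .
\]

\step{4}{showing that $\Lambda<0$.} Consider the third term of $\Lambda$. The vertices with $\delta_w\ge1400\eta/\beta$ contribute at most $\beta\Delta/200$ to it. By \eqref{eq:R}, every other $w\in R$ has $\eps(w)<A\eta<0.02$, so it lies in a block $X$ with $\eta<\eps_X\le A\eta$. Such vertices in a single block $X$ contribute at most $9800\eta^2/\beta\le A\eps_X^2$ in total. By \eqref{eq:gap},
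\[
\frac{7\eta}D\sum_{w\in R}\delta_w\le\frac{\beta\Delta}{200}+10^{-6}\beta\mathcal E .
\]
On the other hand, by \eqref{eq:R} each block $X\subseteq R$ contributes at least $0.98(\eps_X/40)^2\ge\eps_X^2/2000$ to $\Delta$. Hence
\[
10^{-6}\beta\mathcal E\le\frac{\beta\Delta}{400}+\frac12\sum_{i=1}^N\eps_{X_i}^2 .
\]
Combining these two bounds with the lower bound on $\Delta$ in \eqref{eq:R}, we get
\[
\Lambda\le\frac1{q-1}+9c^2-\frac{\beta\Delta}{400}\le\frac1{q-1}+9c^2-7\cdot10^{-14}c=\frac1{q-1}-61c^2 .
\]
This is negative for large $D$, which completes Case~4 and the proof.
\end{proof}

At the other end of the range, no construction is needed.

\begin{remark}\label{rm:small}
The standard branching argument for bounds of Moon--Moser type (see~\cite{MM,Eppstein,Byskov}) shows that $\sum_K\mu^{-|K|}\le\lambda^n$ for every $D$, where $K$ ranges over the maximal cliques of $G$. Indeed, choose $v$ to minimize $d=|B(v)|$. Every maximal clique consists of some $u\in B(v)$ together with a maximal clique of $G[N(u)]$, so by induction the sum is at most $d\mu^{-1}\lambda^{n-d}\le\lambda^n$.

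If $D\le2$, then $\mu<1$. So $G$ has at most $\mu^t\lambda^n$ maximal cliques of size at least $t$, and strictly fewer if it has a $(t+1)$-clique. These cliques form a $K_t$ clique cover. With Theorem~\ref{thm:zykov}, this gives Conjecture~\ref{conj} for $t\le n\le3t$.
\end{remark}

In the remaining range, our two constructions lose only a constant factor.

\begin{theorem}\label{thm:constant}
There is an absolute constant $C$ such that $\theta_t(G)\le C\,k_t(T(n,t))$ for all $n\ge t\ge1$ and every $n$-vertex graph $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Remark~\ref{rm:small}, only finitely many values of $\lfloor n/t\rfloor$ remain. So it suffices to find, for each $D\ge3$, a constant $C_D\ge1$ such that $\theta_t(G)\le C_D\mu^t\lambda^n$ for all $n,t\ge0$. Note that $\mu\ge D/e>1$. We use induction on $n$. The cases $n=0$ and $t=0$ are trivial, and as in \eqref{eq:delete} we may assume that $|B(v)|\le D$ for all $v$.

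Let $X_1,\dots,X_N$ be the independent sets of size $D$. They are disjoint, and each is completely joined to the rest of the graph. Let $R$ be the set of remaining vertices, and put $r=|R|$. Every $w\in R$ has $\delta_R(w)\ge D^{-2}$, so $\Delta(R)\ge r/D^5$.

Let $q$ be a power of $2$ with $D/2\le q\le D-1$, so that $q\ge\mu$. By Lemma~\ref{lem:trans}, the partial transversals of size $N-i$ can be covered by at most $2q^{-i}D^N\le2\mu^{N-i}\lambda^{DN}$ transversals. The union of a transversal and a clique in $R$ is a clique, so
\[
\theta_t(G)\le2\mu^t\lambda^{n-r}\sum_{j=0}^r\mu^{-j}\theta_j(G[R]).
\]
Run the process of Section~\ref{sec:greedy} on $G[R]$. Every cell size $d$ satisfies both $d\le\mu\lambda^de^{-g(d/D)/2}$ and $1\le\lambda^de^{-g(d/D)/2}$, so $\pi_j\le\mu^j\lambda^re^{-\Gamma/2}$. Lemma~\ref{lem:round}(a) with $\ell=r$ and Lemma~\ref{lem:stab} now give
\[
\sum_{j=0}^r\mu^{-j}\theta_j(G[R])\le r(r+1)\lambda^re^{-r/(800D^5)}+2^re^{-r}.
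\]
Thus we may take $C_D=2+2\sup_{r\ge0}r(r+1)e^{-r/(800D^5)}$.
\end{proof}

The constant $D_0$ given by our proof is very large, and we have not computed it. Cases~1--3 need only a moderate value of $D$. The size of $D_0$ comes from Case~4, where the gain is small and Theorem~\ref{thm:kahn} must be applied with a correspondingly small error. Reaching all $D\ge3$ in this way would require a substitute for Lemma~\ref{lem:tail} that does not rely on asymptotic rounding. For $t\ge5$, our results leave the exact conjecture open when $3t<n<D_0t$. Our last remark shows that this range becomes no easier if $t$ is assumed to be large.

\begin{remark}
Suppose that $G$ violates \eqref{eq:conj} for the pair $(n,t)$, and let $D=\lfloor n/t\rfloor$. Obtain $G^+$ by adding an independent set of $D$ vertices, each adjacent to all of $G$. In a $K_{t+1}$ clique cover of $G^+$, the members through any one new vertex yield a $K_t$ clique cover of $G$, and no member contains two new vertices. Hence
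\[
\theta_{t+1}(G^+)\ge D\,\theta_t(G)>D\,k_t(T(n,t))=k_{t+1}(T(n+D,t+1)).
\]
So one counterexample gives counterexamples for all larger $t$, with the same value of $\lfloor n/t\rfloor$. In particular, replacing our hypothesis $n\ge D_0t$ by $n\ge n_0(t)$ for any function $n_0(t)=o(t)$ would prove \eqref{eq:conj} for all $n$ and $t$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 55(5), Article 23, 2008.

\bibitem{BHKNW} J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen, and M.~C. Wigal. Clique covers and decompositions of cliques of graphs. \emph{Advances in Combinatorics}, 2026:9. arXiv:2412.05522.

\bibitem{Byskov} J.~M. Byskov. Enumerating maximal independent sets with applications to graph colouring. \emph{Oper. Res. Lett.}, 32:547--556, 2004.

\bibitem{CHX} Y.~Chen, J.~He, and T.~Xie. On the $4$-clique cover number of graphs. arXiv:2506.10478, 2025.

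\bibitem{DMP} H.~Dau, O.~Milenkovic, and G.~J. Puleo. On the triangle clique cover and $K_t$ clique cover problems. \emph{Discrete Math.}, 343(1):111627, 2020. arXiv:1709.01590.

\bibitem{EIL} D.~Ellis, M.-R. Ivan, and I.~Leader. Tur\'an densities for daisies and hypercubes. \emph{Bull. London Math. Soc.}, 56, 2024.

\bibitem{Eppstein} D.~Eppstein. Small maximal independent sets and faster exact graph coloring. \emph{J. Graph Algorithms Appl.}, 7:131--140, 2003.

\bibitem{EGP} P.~Erd\H{o}s, A.~W. Goodman, and L.~P\'osa. The representation of a graph by set intersections. \emph{Canad. J. Math.}, 18:106--112, 1966.

\bibitem{GKP} D.~M. Gordon, G.~Kuperberg, and O.~Patashnik. New constructions for covering designs. \emph{J. Combin. Des.}, 3:269--284, 1995.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

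\bibitem{Kahn} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{KK} J.~Kahn and P.~M. Kayll. Fractional v.\ integral covers in hypergraphs of bounded edge size. \emph{J. Combin. Theory Ser. A}, 78:199--235, 1997.

\bibitem{MM} J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.}, 3:23--28, 1965.

\bibitem{Zhang} W.~Zhang. Clique decompositions and covers for large graphs. arXiv:2608.25233, 2026.

\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
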